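\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\title[Additive energy and simplices of maximal volume]{Additive energy, Freiman's lemma, and simplices of maximal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite subset of $\R^d$ with full affine span. Mudgal, Schildkraut and Zakharov recently proved that $A$ contains an affine-independent set $S$ of size $\gg d$ whose additive energy with $A$ satisfies $E(A,S)\ll|A||S|$. We give a short proof of their theorem, showing that the $d+1$ vertices of any simplex of maximal volume in $A$ satisfy
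\[ E(A,S)\leq 3|A||S|. \]
The proof consists of one determinant evaluation and one double count. The same set $S$ works for all subsets of $A$ at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic principle of additive combinatorics is that sets of large dimension expand under addition. Write $\dim(A)$ for the dimension of the affine span of a finite set $A\subset\R^d$. When $\dim(A)=d$, Freiman's lemma \cite[Lemma~1.14]{Fr1973} gives
\[ |A+A|\geq (d+1)|A|-d(d+1)/2. \]

Several recent papers show that a few translates of $A$ already account for expansion of this order. Jing--Mudgal \cite{JM2023} found $S\subseteq A$ of size $O_d(1)$ with $|A+S|\geq(d+1)|A|-O(d^3)$. For $\gamma>0$ and $d>\gamma^{-3}$, Campos--Dahia--Marciano \cite{CDM2024} obtained
\begin{equation}\label{eq:cdm}
|S|\ll d/\gamma \ \ \text{and} \ \ |A+S|\geq(1-5\gamma)(d+1)|A|/2,
\end{equation}
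and in \cite{CDM2026} they gained a factor of $2$, for large $A$, by using $d^{O(1)}$ translates.

Mudgal--Schildkraut--Zakharov \cite{MSZ2026} extended this line of work from sumsets to the \emph{additive energy}
\[ E(A,S)=|\{(a,b,s,t)\in A^2\times S^2: a+s=b+t\}|. \]
Their main theorem \cite[Theorem~1.1]{MSZ2026} says that every finite $A\subset\R^d$ with $\dim(A)=d$ has an affine-independent subset $S$ for which
\begin{equation}\label{eq:msz}
d\ll|S|\ll d \ \ \text{and} \ \ E(A,S)\ll|A||S|.
\end{equation}
The purpose of this paper is to give a simpler proof of that theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Suppose that $d\in\N$ and that $A\subset\R^d$ is finite with $\dim(A)=d$. Among all sets of $d+1$ points of $A$, let $S$ be one whose convex hull has the largest volume. Then $S$ is affine-independent, and
\[ E(B,S)\leq 3|B||S| \ \ \text{for every} \ B\subseteq A. \]
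\end{theorem}

The case $B=A$ gives \eqref{eq:msz}. By Cauchy's inequality, Theorem~\ref{thm:main} also implies that $|B+S|\geq(d+1)|B|/3$, and its proof yields a better constant.

\begin{corollary}\label{cor:sumset}
With $A$ and $S$ as in Theorem~\ref{thm:main}, every $B\subseteq A$ satisfies
\[ |B+S|\geq(d+2)|B|/2. \]
\end{corollary}

Equality holds when $B=S$. Taking $B=A$ improves both estimates in \eqref{eq:cdm}. For $|B|\geq\eta|A|$ we get $|B+S|\gg\eta d|A|$, where \cite[Corollary~1.2]{MSZ2026} has $\eta^2$ in place of $\eta$.

\subsection*{Proof Ideas}
In barycentric coordinates with respect to $S$, the energy counts solutions of $a+e_i=b+e_j$. Each solution with $i\neq j$ has $b_i-a_i=1$, so we can count these solutions by adding up the numbers $b_i$ and $-a_i$ separately. Now fix $a$ and $j$. The points $b$ which occur form a translate of a face of $S$. Substituting this translate for the face multiplies the volume of the simplex by $|\sum a_i|$, the sum being over the indices $i$ which occur. Maximality makes this at most $1$, however many terms the sum has. The numbers $b_i$ are handled in the same way, with a reflected face.

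Maximising a determinant is a classical device. It is the usual way to prove Auerbach's lemma (see \cite{Ta1947}), and it underlies the maximal-volume method in matrix approximation \cite{GT2001}. Here it was suggested by \cite[Appendix~A]{MSZ2026}, where a simplex is drawn with probability proportional to its squared volume. Barycentric coordinates were used to study $A+S$ by Matolcsi--Ruzsa \cite[Lemma~3.1]{MR2008}, in the case where $A$ lies in the convex hull of $S$.

\subsection*{Organization}
The determinant is evaluated in \S\ref{sec:prelim}, and the double count in \S\ref{sec:pf} completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:sumset} is proved in \S\ref{sec:sumset}. None of the cited results is used in these proofs.

\subsection*{Notation}
By $X\ll Y$ we mean that $X\leq CY$ for an absolute constant $C$. We put $[n]=\{1,\dots,n\}$, denote the standard basis of $\R^n$ by $e_1,\dots,e_n$, and write $x_i$ for the $i^{\rm th}$ coordinate of $x\in\R^n$.

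\begin{remark}\label{rem:compare}
We know of three earlier proofs of \eqref{eq:msz}, all in \cite{MSZ2026}, whose authors credit the last two to GPT-6 Astra.

The first uses the Balog--Szemer\'edi--Gowers theorem, the weak polynomial Freiman--Ruzsa theorem and a weighted energy estimate. The second \cite[Theorem~A.1]{MSZ2026} puts $A$ in isotropic position, proves the second-moment bound $|A\cap(A+v)|\leq2|A|/\|v\|_2^2$, and computes the two-point marginals of a determinantal measure. It produces an affine basis $S$ with $E(A,S)\leq(2d+3)|A|-(2d+2)$. This numerical constant is better than ours, and we do not recover it.

The third and simplest is sketched in \cite[Remark~A.6]{MSZ2026}. It keeps isotropic position and the second-moment bound, estimates the mean square distance from $A$ to an affine subspace, and then builds $S$ greedily. It gives $E(A,S)<3|A||S|$ with $|S|=\lceil d/3\rceil$. Our proof needs none of these four steps, and reaches the same constant $3$ with $|S|=d+1$.
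\end{remark}

\section{Preliminaries}\label{sec:prelim}

We need a single lemma.

\begin{lemma}\label{lem:face}
Suppose that $A\subset\R^n$ contains $e_1,\dots,e_n$, and that $|\det M|\leq1$ for every $n\times n$ matrix $M$ with columns in $A$. Let $a\in A$, let $j\in I\subseteq[n]$ and let $\eps\in\{1,-1\}$. If $a+\eps(e_i-e_j)\in A$ for all $i\in I$, then
\[ \Big|\sum_{i\in I}a_i\Big|\leq1. \]
\end{lemma}

\begin{proof}
Let $M$ be the matrix whose $i^{\rm th}$ column is $a+\eps(e_i-e_j)$ for $i\in I$, and $e_i$ for $i\notin I$. Subtract column $j$, which equals $a$, from the other columns indexed by $I$. Then add to row $j$ the other rows indexed by $I$. Column $i$ is now $\pm e_i$ for every $i\neq j$, and the $(j,j)$ entry is $\sum_{i\in I}a_i$. Hence $|\sum_{i\in I}a_i|=|\det M|\leq1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
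Since $\dim(A)=d$, the largest volume is positive, so $S$ is affine-independent. Put $n=d+1$ and pass to barycentric coordinates: that is, apply an affine bijection from $\R^d$ to the hyperplane $x_1+\dots+x_n=1$ in $\R^n$ which takes $S$ to $\{e_1,\dots,e_n\}$. This preserves additive energies and ratios of volumes. The volume of a simplex in this hyperplane is proportional to the absolute value of the determinant of its $n$ vertices. Thus, by the maximality of $S$, Lemma~\ref{lem:face} applies to $A$.

Let $Q$ be the set of $(a,b,i,j)\in B^2\times[n]^2$ with $a+e_i=b+e_j$, so that $|Q|=E(B,S)$. The difference $b_i-a_i$ equals $0$ on the $n|B|$ elements of $Q$ with $i=j$, and equals $1$ on all the others. Therefore
\begin{align*}
E(B,S)-n|B|
&=\sum_{(a,b,i,j)\in Q}b_i\ -\sum_{(a,b,i,j)\in Q}a_i\\
&=\sum_{b\in B}\sum_{j\in[n]}\Big(\sum_{i:\ b-(e_i-e_j)\in B}b_i\Big)
-\sum_{a\in B}\sum_{j\in[n]}\Big(\sum_{i:\ a+(e_i-e_j)\in B}a_i\Big).
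\end{align*}
Each of the $2n|B|$ sums in parentheses includes the index $i=j$, and so has absolute value at most $1$ by Lemma~\ref{lem:face}. It follows that $E(B,S)\leq3n|B|$.
\end{proof}

\begin{remark}
The double count gives $E(A,\{e_1,\dots,e_n\})\leq3n|A|$ for every finite $A$ as in Lemma~\ref{lem:face}, whether or not $A$ lies in a hyperplane. In this generality the constant $3$ cannot be lowered. Put $e_0=0$ and $A=\{e_p-e_q:0\leq p,q\leq n\}$, so that $|A|=n^2+n+1$. The determinant condition holds because incidence matrices of directed graphs are totally unimodular. For distinct $i,j\in[n]$, each of the $2n$ points $a$ of the form $e_j-e_p$ or $e_p-e_i$ has $a+e_i-e_j\in A$. The energy is therefore at least $n|A|+2n^2(n-1)=(3-o(1))n|A|$.
\end{remark}

\section{Freiman's lemma with $d+1$ translates}\label{sec:sumset}

In this section we apply Lemma~\ref{lem:face} directly to the sumset.

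\begin{proof}[Proof of Corollary~\ref{cor:sumset}]
Use the coordinates of \S\ref{sec:pf}, which leave $|B+S|$ unchanged. For $x\in B+S$, let $I(x)=\{i\in[n]:x-e_i\in B\}$ and pick any $j\in I(x)$. Lemma~\ref{lem:face}, with $a=x-e_j$ and $\eps=-1$, shows that $\sum_{i\in I(x)}x_i\leq2$. The coordinates of each $b\in B$ add up to $1$, so substituting $x=b+e_i$ gives
\[ 2|B+S|\geq\sum_{x\in B+S}\ \sum_{i\in I(x)}x_i=\sum_{b\in B}\sum_{i\in[n]}(b_i+1)=(d+2)|B|. \qedhere \]
\end{proof}

\end{document}
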